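\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\KK}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\ub}{\mathbf u}
\newcommand{\w}{\mathbf w}
\newcommand{\nl}{\{\!\{}
\newcommand{\nr}{\}\!\}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Gr}{\operatorname{r}}
\newcommand{\Fr}{\operatorname{r}^{\mathcal F}}
\newcommand{\Wr}{\operatorname{r}^{\mathcal W}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
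\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the rank Theorem for Weierstrass families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rank Theorem of Belotto da Silva, Curmi and Rond
for W-temperate families of power series, which contains Gabrielov's rank
Theorem. The proof uses only one of the three axioms of a W-temperate family,
closure under local blowings-down. We show that this axiom is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

A formal relation between convergent power series need not come from convergent
relations. Gabrielov's rank Theorem \cite{Ga} says that it does when the formal
relations define a set of the expected dimension. The proof was reworked by
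Tougeron \cite{To2}, and then by Belotto da Silva, Curmi and Rond \cite{BCR1}.
The simplest complete proof known to us is in the later paper \cite{BCR2} of
these three authors, where convergent series are replaced by an arbitrary
\emph{W-temperate family}. This is a Weierstrass family over an uncountable
algebraically closed field of characteristic zero, subject to three further
axioms: closure under local blowings-down, closure under generic hyperplane
sections, and temperateness. We give a shorter proof, which needs only the first
of them.

\bigskip

Let $\KK$ be an algebraically closed field of characteristic zero, and fix a
Weierstrass family $(\KK\nl x_1,\ldots,x_n\nr)_{n\in\N}$, see Definition
\ref{def:W}. Write $\x=(x_1,\ldots,x_n)$ and $\ub=(u_1,\ldots,u_m)$. A
\emph{morphism} $\phi:\KK\nl\x\nr\to\KK\nl\ub\nr$ is a substitution
$f\mapsto f(\phi_1,\ldots,\phi_n)$ with $\phi_i\in(\ub)\KK\nl\ub\nr$. The same
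substitution on formal series is denoted by $\widehat\phi$. The generic, formal
and Weierstrass ranks of $\phi$ are
\[
\Gr(\phi)=\operatorname{rank}\left[\frac{\partial\phi_i}{\partial u_j}\right],
\qquad
\Fr(\phi)=\dim\frac{\KK\lb\x\rb}{\Ker\widehat\phi},
\qquad
\Wr(\phi)=\dim\frac{\KK\nl\x\nr}{\Ker\phi},
\]
the first being computed over the fraction field of $\KK\nl\ub\nr$.

\begin{theorem}[Rank Theorem]\label{thm:main}
Assume that the family is closed under local blowings-down. Then every morphism
$\phi:\KK\nl\x\nr\to\KK\nl\ub\nr$ satisfies
\[
\Gr(\phi)=\Fr(\phi)\Longrightarrow\Gr(\phi)=\Fr(\phi)=\Wr(\phi).
\]
In particular, this holds for every W-temperate family.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{BCR2}. Our proof, given in
\S\ref{sec:proof}, keeps the outline of \cite{Ga,To2,BCR1,BCR2}: one reduces to a
single blowing-up in two variables, moves along the exceptional curve, and argues
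by induction on a resolution of a discriminant. Three devices shorten it.

\begin{enumerate}
\item \emph{A change of ground field.} The Puiseux series in $t$ that belong to
the family form an algebraically closed field $\Omega$, over which the family
extends (Lemma \ref{lem:base}). We cut by the single hyperplane $x_n=tx_1$,
defined over $\Omega$. This removes the hyperplane axiom and the uncountability
of $\KK$.

\item \emph{A function with only one zero.} To move along a curve from a point
$p$, we project to the line by a function vanishing only at $p$. All the sheets
of this projection meet at $p$, and a Vandermonde system reduces the question to
the line, where it is the blowing-down axiom (Proposition \ref{prop:curve}).
This removes the temperateness axiom.

\item \emph{Counting roots.} We follow one integer, the degree of the largest
factor of a polynomial that belongs to the family. In two variables it is the
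number of roots lying in a fixed algebraically closed field (Proposition
\ref{prop:roots}). This replaces the projective rings, the homogeneous elements,
the series supported in cones and the double induction of \cite{BCR2}.
\end{enumerate}

Beyond basic commutative algebra and the first consequences of Weierstrass
division, the proof quotes only the four classical facts of Theorem
\ref{thm:classical}. It uses no result of \cite{BCR1,BCR2}, and it does not use
Artin approximation.

Several ingredients have earlier sources. Factoring a map into ramifications,
blowings-up and automorphisms is the method of Eakin and Harris \cite{EH}. We
obtain the factorization in one step, by the computation behind Tougeron's
implicit function Theorem \cite{To1}. The preprint \cite{Ro}, on convergent
series, also reduces the Theorem to one quadratic transform, which it proposes to
treat by nested approximation; we do not rely on it. Lemma \ref{lem:base} is in
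the spirit of the extension of parameters of \cite{CL}. The argument of
\S\S\ref{ssec:low} includes a direct proof of a case of Chow's local Bertini
Theorem \cite{Ch}, and Lemma \ref{lem:eis} is a form of Eisenstein's Theorem. For
complex analytic functions, propagation of convergence along a compact space was
studied by Izumi \cite{Iz}. In \cite{BCR2}, temperateness of convergent series is
proved by combining the Riemann--Roch Theorem with the maximum principle, on
Berkovich curves in the non-archimedean case. Here that verification is no longer
needed, and the following result of \cite{BCR2} takes a few lines, see
\S\S\ref{ssec:conv}.

\begin{corollary}\label{cor:conv}
The implication of Theorem \ref{thm:main} holds for morphisms of rings of
convergent power series over any complete valued field of characteristic zero.
\end{corollary}

\begin{remark}
The hypothesis of Theorem \ref{thm:main} cannot be weakened: a Weierstrass family
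over $\KK$ satisfies the rank Theorem if and only if it is closed under local
blowings-down, see Proposition \ref{prop:converse}.
\end{remark}

\section{Weierstrass families}

\subsection{Definitions}

We write $\x'=(x_1,\ldots,x_{n-1})$. The following notion is due to Denef and
Lipshitz \cite{DL}.

\begin{definition}\label{def:W}
A \emph{Weierstrass family} over $\KK$ consists of $\KK$-algebras
$\KK\nl x_1,\ldots,x_n\nr$, $n\in\N$, with the following properties.
\begin{enumerate}[label=\roman*)]
\item $\KK[\x]\subset\KK\nl\x\nr\subset\KK\lb\x\rb$.
\item $\KK\nl\x,\ub\nr\cap\KK\lb\x\rb=\KK\nl\x\nr$.
\item Permuting the variables preserves $\KK\nl\x\nr$.
\item The elements of $\KK\nl\x\nr$ with nonzero constant term are invertible in
it.
\item If $F,G\in\KK\nl\x\nr$ and $F(0,x_n)$ has finite order $d$, then the
quotient and the remainder of the formal Weierstrass division of $G$ by $F$ lie
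in $\KK\nl\x\nr$.
\end{enumerate}
The family is \emph{closed under local blowings-down} if, for $n>1$ and
$f\in\KK\lb\x\rb$,
\begin{equation}\label{B}\tag{B}
f(\x',x_1x_n)\in\KK\nl\x\nr\Longrightarrow f\in\KK\nl\x\nr.
\end{equation}
\end{definition}

By iii), condition \eqref{B} applies to any two distinct variables. For brevity
we call the series of the family \emph{temperate}; no further axiom is implied by
this word. A polynomial in $y$ is temperate if its coefficients are. A
\emph{temperate map} is a tuple of temperate series without constant term.

\subsection{Properties of Weierstrass families}

\begin{proposition}\label{prop:basic}
Every Weierstrass family over $\KK$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item $\KK\nl\x\nr$ is a Henselian regular local ring, with completion
$\KK\lb\x\rb$.
\item Temperate series are stable under composition with temperate maps and under
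differentiation. A temperate map with invertible differential at $0$ has a
temperate inverse; we call it an \emph{automorphism}.
\item\label{it:div} Let $f\in\KK\lb\x\rb$ and $q\geq1$. If $x_nf$ or
$f(\x',x_n^q)$ is temperate, so is $f$.
\item\label{it:puiseux} $\Omega:=\bigcup_{q\geq1}\KK\nl t^{1/q}\nr[1/t]$ is an
algebraically closed field.
\end{enumerate}
\end{proposition}

\begin{proof}
Item i), composition, and division by $x_n$ are standard consequences of
Weierstrass division \cite[Remark 1.3]{DL}. The derivative $\partial_{x_n}f$ is
the value at $h=0$ of $(f(\x',x_n+h)-f(\x))/h$. Division by a series of order one
solves one implicit equation, and eliminating the unknowns one at a time gives
the inverse of a map. The remainder of $f(\x',z^q)$ on division by $z^q-x_n$, in
the variable $z$, is $f(\x)$. This proves iii).

Division by $z^q-t$ also gives $\KK\nl t^{1/q}\nr=\KK\nl t\nr[t^{1/q}]$. Now
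$\KK\nl t\nr$ is a Henselian discrete valuation ring whose residue field is
algebraically closed of characteristic zero. Every finite extension of its
fraction field is therefore generated by a root of $t$, which proves iv).
\end{proof}

We shall also use the following classical facts. A \emph{local blowing-up} is the
map of completed local rings induced by the blowing-up of the closed point, at a
closed point of the exceptional curve.

\begin{theorem}\label{thm:classical}\hfill
\begin{enumerate}[label=\roman*)]
\item \emph{(Newton--Puiseux)} If $k$ has characteristic zero, every finite
extension of $k(\!(s)\!)$ embeds in some $k'(\!(s^{1/q})\!)$ with $k'/k$ finite.
\item \emph{(Abhyankar--Jung, see \cite{PR})} A monic polynomial over
$\KK\lb s,v\rb$ whose discriminant is a monomial times a unit splits over some
$\KK\lb s^{1/q},v^{1/q}\rb$.
\item \emph{(Resolution of plane curves, see \cite[Chapter 1]{Ko})} For
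$0\neq f\in\KK\lb s,t\rb$ there is $\ell\in\N$ such that, after any sequence of
$\ell$ local blowings-up, $f$ is a monomial times a unit in suitable formal
coordinates.
\item \emph{(Riemann)} If $p$ is a place of a function field $L$ in one variable
over $\KK$, there is $z\in L\smallsetminus\KK$ whose only zero is $p$. Its order
at $p$ is $[L:\KK(z)]$.
\end{enumerate}
\end{theorem}

\subsection{Extension of the ground field}

From here to the end of \S\ref{sec:proof}, the family satisfies \eqref{B}. Let
$\Omega$ be as in Proposition \ref{prop:basic}, and consider the directed union
\[
\Omega\nl\x\nr:=\bigcup_{q,N\geq1}\KK\nl t^{1/q},\x/t^N\nr[1/t]
\subset\Omega\lb\x\rb.
\]
Thus a series $f(t;\x)$ in $\x$, with Puiseux series in $t$ as coefficients,
belongs to $\Omega\nl\x\nr$ exactly when $t^Nf(t^q;t^N\x)\in\KK\nl t,\x\nr$ for
some $q,N\geq1$.

\begin{lemma}\label{lem:base}\hfill
\begin{enumerate}[label=\roman*)]
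\item\label{it:family} The rings $\Omega\nl\x\nr$ form a Weierstrass family over
$\Omega$ satisfying \eqref{B}.
\item\label{it:descent} $\KK\lb t,\x\rb\cap\Omega\nl\x\nr=\KK\nl t,\x\nr$.
\item\label{it:param} $\Omega$ and $\Omega\nl\x\nr$ are unchanged if $t$ is
replaced, in their definition, by any nonzero $z\in\Omega$ of positive order.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first three axioms of Definition \ref{def:W} are clear, and the fourth is
the case $d=0$ of the fifth. So let $F,G\in\Omega\nl\x\nr$, with $F(0,x_n)$ of
order $d$. We are free to ramify $t$, and to multiply $F$, $G$ and each $x_i$ by
powers of $t$. We may therefore assume that $F,G\in\KK\nl t,\x\nr$. Let $b$ be
the order in $t$ of the coefficient of $x_n^d$, and set $M=b+d(b+1)$. Then
\[
t^{-M}F(t;t^{M+1}\x',t^{b+1}x_n)\equiv cx_n^d \pmod t,\qquad c\in\KK^*.
\]
We divide $G(t;t^{M+1}\x',t^{b+1}x_n)$ by this series in $\KK\nl t,\x\nr$, and
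undo the scaling.

Next, let $f\in\Omega\lb\x\rb$ with $f(\x',x_1x_n)\in\Omega\nl\x\nr$. For
suitable $q$ and $N$, the series $g=t^Nf(t^q;t^N\x',t^{2N}x_n)$ satisfies
$g(t,\x',x_1x_n)\in\KK\nl t,\x\nr$. Hence $g\in\KK\lb t,\x\rb$, and $g$ is
temperate by \eqref{B}. So $f\in\Omega\nl\x\nr$.

ii) If $f\in\KK\lb t,\x\rb$ and $t^Nf(t^q;t^N\x)$ is temperate, then $f$ is
temperate by \eqref{B} and Proposition \ref{prop:basic}\,\ref{it:div}.

iii) For every sufficiently divisible $q$, the element $z$ is a power of a
uniformizer $w$ of $\KK\nl t^{1/q}\nr$. By Proposition \ref{prop:basic}\,ii),
$\KK\nl t^{1/q},\x/t^N\nr=\KK\nl w,\x/w^{qN}\nr$.
\end{proof}

\section{Proof of the rank Theorem}\label{sec:proof}

\subsection{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:td}}
\label{ssec:first}

Let $P\in\KK\lb\x\rb[y]$ be monic, with discriminant $\Delta_P$. Since
$\KK\nl\x\nr$ is integrally closed, the least common multiple of two monic
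temperate factors of $P$ is again a monic temperate factor. So $P$ has a greatest
monic temperate factor $T(P)$. We define the \emph{temperate degree} of $P$ by
\[
\td(P):=\deg T(P).
\]
For a temperate map $\sigma=(\sigma_1,\ldots,\sigma_n)$ we write
$\sigma^*P=P(\sigma,y)$. Clearly
\begin{equation}\label{eq:mono}
\td(P)\leq\td(\sigma^*P),
\end{equation}
with equality if $\sigma$ is an automorphism.

\begin{theorem}\label{thm:td}
Let $P\in\KK\lb\x\rb[y]$ be monic with $\Delta_P\neq0$, where $n\geq1$. If the
Jacobian matrix of the temperate map $\sigma=(\sigma_1(\ub),\ldots,\sigma_n(\ub))$
has rank $n$, then $\td(\sigma^*P)=\td(P)$.
\end{theorem}

\begin{proof}[Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:td}]
Let $r=\Gr(\phi)=\Fr(\phi)$. If $r=0$, all the $\phi_i$ vanish and there is
nothing to prove. Otherwise, after a linear change of $\x$, the domain
$\KK\lb\x\rb/\Ker\widehat\phi$ is a finite extension of
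$\KK\lb x_1,\ldots,x_r\rb$. For $j>r$, let
$P_j\in\KK\lb x_1,\ldots,x_r\rb[y]$ be the minimal polynomial of the class of
$x_j$. With $\sigma=(\phi_1,\ldots,\phi_r)$, we have
\[
P_j(\sigma,\phi_j)=0,\qquad\partial_yP_j(\sigma,\phi_j)\neq0.
\]
Differentiating the first relation shows that $d\phi_j$ is a linear combination
of $d\phi_1,\ldots,d\phi_r$ over the fraction field of $\KK\lb\ub\rb$. So the
Jacobian matrix of $\sigma$ has rank $r$. As $y-\phi_j$ divides $\sigma^*P_j$,
Theorem \ref{thm:td} gives $\td(P_j)\geq1$. Since $P_j$ is irreducible, it is
temperate.

Hence $P_j(x_1,\ldots,x_r,x_j)\in\Ker\phi$ for all $j>r$. The ideal
$\Ker\phi+(x_1,\ldots,x_r)$ thus contains a power of every variable, and
$\Wr(\phi)\leq r$. Conversely, $\Fr(\phi)\leq\Wr(\phi)$ because
$\KK\lb\x\rb/\Ker\widehat\phi$ is a quotient of the completion of
$\KK\nl\x\nr/\Ker\phi$.
\end{proof}

\subsection{Reduction to one blowing-up}

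It is enough to treat the map
\[
\pi(\x)=(x_1,x_1x_2,\ldots,x_1x_n).
\]

\begin{theorem}\label{thm:blowup}
If $P\in\KK\lb\x\rb[y]$ is monic and $\Delta_P\neq0$, then $\td(\pi^*P)=\td(P)$.
\end{theorem}

\begin{proof}[Reduction of Theorem \ref{thm:td} to Theorem \ref{thm:blowup}]
Choose a line through the origin on which neither $\sigma_1$ nor some $n\times n$
minor of the Jacobian matrix of $\sigma$ vanishes identically. This line has a
temperate parametrization $\xi(s)$ such that $\gamma(s):=\sigma(\xi(s))$ has first
component $s^e$, for some $e\geq1$. Let $J(s)$ be the Jacobian matrix of $\sigma$
at $\xi(s)$. By Cramer's rule, there are $k\in\N$ and a temperate $m\times n$
matrix $M(s)$ with $JM=s^kI$. For $\w=(w_1,\ldots,w_n)$, Taylor's formula gives
\[
\sigma\big(\xi(s)+s^kM(s)\w\big)=\gamma(s)+s^{2k}H(s,\w),
\qquad H\equiv\w\pmod{(\w)^2},
\]
where $H$ is temperate. We compose with the inverse of the automorphism
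$(s,\w)\mapsto(s,H)$, and then substitute $s=x_1$ and $\w=(0,x_2,\ldots,x_n)$.
This produces a temperate map $\rho$ such that
\[
\sigma\circ\rho=\big(x_1^e,\ \gamma_2(x_1)+x_1^{2k}x_2,\ \ldots,\
\gamma_n(x_1)+x_1^{2k}x_n\big)=\kappa\circ\chi\circ\pi^{2k}.
\]
Here $\kappa=(x_1^e,x_2,\ldots,x_n)$, and $\chi$ is the automorphism that adds
$\gamma_j(x_1)$ to $x_j$ for each $j\geq2$.

Pulling back by $\kappa$, $\chi$ or $\pi$ keeps the discriminant nonzero. It also
preserves $\td$. This is clear for $\chi$, and it is Theorem \ref{thm:blowup} for
$\pi$. As for $\kappa$, the polynomial $T(\kappa^*P)$ is invariant under
multiplication of $x_1$ by $e$-th roots of unity, by uniqueness. So it equals
$\kappa^*Q$ for a monic factor $Q$ of $P$, and $Q$ is temperate by Proposition
\ref{prop:basic}\,\ref{it:div}. We conclude from \eqref{eq:mono} that
\[
\td(P)\leq\td(\sigma^*P)\leq\td((\sigma\circ\rho)^*P)=\td(P).\qedhere
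\]
\end{proof}

\subsection{Reduction to the low-dimensional case}\label{ssec:low}

For $n=1$, the map $\pi$ is the identity. The essential case is $n=2$, which we
state with the variables exchanged.

\begin{theorem}\label{thm:plane}
If $P\in\KK\lb s,t\rb[y]$ is monic and $\Delta_P\neq0$, then
$\td(P(st,t,y))=\td(P)$.
\end{theorem}

\begin{proof}[Reduction of Theorem \ref{thm:blowup} to Theorem \ref{thm:plane}]
We argue by induction on $n\geq3$, for all fields and all families at once.

We may assume that $\Delta_P$ does not vanish identically on the $x_2$-axis.
Indeed, this holds after a generic linear change $\lambda$ that fixes $x_2$ and
adds $c_ix_2$ to $x_i$ for $i\neq2$. Neither $\td(P)$ nor $\td(\pi^*P)$ is
affected, because $\lambda\circ\pi=\pi\circ\lambda'$ for the automorphism
\[
\lambda'=\Big(x_1(1+c_1x_2),\ \frac{x_2}{1+c_1x_2},\
\frac{x_3+c_3x_2}{1+c_1x_2},\ \ldots,\ \frac{x_n+c_nx_2}{1+c_1x_2}\Big).
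\]
By the Newton--Puiseux Theorem and Hensel's Lemma, $P=\prod_j(y-\xi_j)$ with the
$\xi_j$ in a ring $A=\KK(\!(x_2^{1/q})\!)\lb x_1,x_3,\ldots,x_n\rb$. The
substitution $x_n\mapsto tx_1$ defines a homomorphism of domains
\[
\iota:A\longrightarrow\Omega(\!(x_2^{1/q})\!)\lb x_1,x_3,\ldots,x_{n-1}\rb.
\]
As $t$ is transcendental over $\KK$, no cancellation occurs between the images of
distinct monomials. So $\iota$ is injective, and the same exponents of $x_2$
appear in $f$ and in $\iota f$.

The polynomial $\iota P\in\Omega\lb\x'\rb[y]$ has nonzero discriminant. Write
$T_\Omega$ and $\td_\Omega$ for the objects attached to the family over $\Omega$.
We claim that
\begin{equation}\label{eq:chain}
\td(\pi^*P)\leq\td_\Omega(\pi^*\iota P)=\td_\Omega(\iota P)\leq\td(P),
\end{equation}
which, with \eqref{eq:mono}, finishes the proof. The first inequality holds
because $\pi^*\iota P$ is $\pi^*P$ with $x_n$ renamed $t$, and
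$\KK\nl t,\x'\nr\subset\Omega\nl\x'\nr$. The equality is the induction
hypothesis, which applies by Lemma \ref{lem:base}\,\ref{it:family}.

For the last inequality, note that $T_\Omega(\iota P)=\iota Q$, where $Q$ is a
product of some of the $y-\xi_j$. The exponents of $x_2$ in $\iota Q$ lie in
$\N$, hence so do those in $Q$. Thus $Q$ is a factor of $P$ in $\KK\lb\x\rb[y]$.
By Lemma \ref{lem:base}\,\ref{it:descent}, the coefficients of
$\iota Q=Q(\x',tx_1,y)$ lie in $\KK\nl t,\x'\nr$. So $Q$ is temperate by
\eqref{B}, and \eqref{eq:chain} follows.
\end{proof}

\subsection{Propagation along the exceptional curve}

Let $\Bbbk$ be the algebraic closure of $\KK(t)$ in $\Omega$. It is an
algebraically closed field. For a $\KK$-subspace $V\subset\Bbbk$, let $V^k$ be
the span of the products of $k$ elements of $V$.

\begin{definition}
A series $\sum_ka_ks^k\in\Bbbk\lb s\rb$ has \emph{linear growth} if there is a
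finite dimensional $\KK$-subspace $V\subset\Bbbk$ with $a_k\in V^k$ for all
$k\geq1$.
\end{definition}

We may always enlarge $V$ so that it contains $1$ and $a_0$, and then
$V^{k+1}\subset(V^2)^k$ for $k\geq1$. It follows that the series of linear growth
form a ring $\Lambda\supset\Bbbk[s]$, and that $sf\in\Lambda$ implies
$f\in\Lambda$ for $f\in\Bbbk\lb s\rb$. This ring is stable under $s\mapsto s^q$.
It contains $f(s,st)$ for every $f\in\KK\lb s,t\rb$, as one sees with
$V=\KK+\KK t$.

\begin{lemma}\label{lem:eis}
If $\eta\in\Bbbk\lb s\rb$ is a simple root of $R\in\Lambda[y]$, then
$\eta\in\Lambda$.
\end{lemma}

\begin{proof}
Let $cs^m$ be the initial term of $R'(\eta)$. Write $\eta=\eta_0+s^{m+1}\psi$
with $\eta_0\in\Bbbk[s]$ and $\psi(0)=0$. Then $R'(\eta_0)$ also has initial term
$cs^m$, so
\[
R(\eta_0+s^{m+1}y)\equiv R(\eta_0)+cs^{2m+1}y\pmod{s^{2m+2}}.
\]
Setting $y=\psi$ shows that $s^{2m+2}$ divides $R(\eta_0)$. After division by
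$cs^{2m+1}$, the equation $R(\eta)=0$ therefore reads $\psi=sH(\psi)$, with
$H\in\Lambda[y]$. Write $sH=\sum_{i\geq1,\,j\geq0}c_{ij}s^iy^j$, and choose a
finite dimensional $V$ with $c_{ij}\in V^i$ for all $i,j$. The coefficient
$\psi_k$ of $s^k$ in $\psi$ is a sum of products
$c_{ij}\psi_{k_1}\cdots\psi_{k_j}$ with $i+k_1+\cdots+k_j=k$. By induction,
$\psi_k\in V^k$.
\end{proof}

The $\KK$-automorphisms of $\Bbbk$ act on series in $s$ through their
coefficients, and they preserve $\Lambda$. They need not respect the order in
$t$: for instance, they may send $t$ to $t+1$ or to $1/t$.

\begin{proposition}\label{prop:curve}
Let $\eta\in\Lambda$, and let $\theta$ be a $\KK$-automorphism of $\Bbbk$. Then
\[
\eta\in\Omega\nl s\nr\iff\theta\eta\in\Omega\nl s\nr.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the direct implication. We may assume that
$\eta(0)=0$. Let $V$ be a space attached to $\eta$, and let $L\subset\Bbbk$ be
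the field generated by $\KK(t)$ and $V$. The order in $t$ defines a place $p$ of
$L$. Choose $z\in L\smallsetminus\KK$ whose only zero is $p$, let
$d=[L:\KK(z)]$, and let $b\in L$ be a uniformizer at $p$. By Lemma
\ref{lem:base}\,\ref{it:param}, we may use $z$ instead of $t$ as the Puiseux
variable. Since $z$ has order $d$ at $p$, the initial term of $b$ is $cz^{1/d}$
with $c\in\KK^*$. The orders of $1,b,\ldots,b^{d-1}$ are distinct modulo $\Z$, so
these elements form a basis of $L$ over $\KK(z)$. Write
\[
\eta=\sum_{i=0}^{d-1}b^i\eta_i,\qquad\eta_i\in s\,\KK(z)\lb s\rb.
\]

Take a multiple $q$ of $d$ such that $b$ and $\eta$ lie in some
$\KK\nl z^{1/q},s/z^N\nr[1/z]$. The substitutions $z^{1/q}\mapsto\zeta z^{1/q}$,
with $\zeta^q=1$, preserve this ring and fix the $\eta_i$. Looking at initial
terms, we see that they send $b$ to at least $d$ distinct elements
$b_1,\ldots,b_d\in\Omega$. Hence $\sum_ib_j^i\eta_i\in\Omega\nl s\nr$ for
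$j=1,\ldots,d$. Solving this Vandermonde system gives $\eta_i\in\Omega\nl s\nr$
for every $i$.

Let $W\subset\KK(z)$ be the $\KK$-span of the entries of the matrices, in the
basis $(b^i)$, of multiplication by the elements of $V$. Then $W$ is finite
dimensional, and $V^k\subset\sum_iW^kb^i$ by induction on $k$. Choose a nonzero
$h\in\KK[z]$ and $\alpha\geq1$ such that $hW$ consists of polynomials of degree
at most $\alpha$. For a fixed $i$, we then have
$\eta_i=\sum_{k\geq1}p_k(z)h^{-k}s^k$, with polynomials $p_k$ of degree at most
$\alpha k$. Therefore
\begin{equation}\label{eq:G}
\eta_i(hs^\alpha)=G(s,zs),\qquad\text{where }\
G=\sum_{k\geq1}x_1^{\alpha k}p_k(x_2/x_1)\in\KK\lb x_1,x_2\rb.
\end{equation}
The left-hand side lies in $\Omega\nl s\nr$. So $G(s,zs)\in\KK\nl z,s\nr$ by
Lemma \ref{lem:base}\,\ref{it:descent}, and $G$ is temperate by \eqref{B}.
Applying $\theta$ to \eqref{eq:G}, we get
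\[
(\theta\eta_i)\big(\theta(h)s^\alpha\big)=G\big(s,\theta(z)s\big)
\in\Omega\nl s\nr,
\]
since $G\in\Omega\nl x_1,x_2\nr$ and $\theta(z)\in\Omega$. Proposition
\ref{prop:basic}, applied over $\Omega$, gives $\theta\eta_i\in\Omega\nl s\nr$.
Hence $\theta\eta=\sum_i\theta(b)^i\,\theta\eta_i\in\Omega\nl s\nr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Consider the fields
\[
\TT=\bigcup_{q\geq1}\Omega\nl s^{1/q}\nr[1/s]\ \subset\
\FF=\bigcup_{q\geq1}\KK(\!(t^{1/q})\!)(\!(s^{1/q})\!).
\]
Both are algebraically closed: $\FF$ by the Newton--Puiseux Theorem, and $\TT$ by
Proposition \ref{prop:basic}\,\ref{it:puiseux} applied over $\Omega$. Proposition
\ref{prop:basic}\,\ref{it:div} over $\Omega$ and Lemma
\ref{lem:base}\,\ref{it:descent} give
\begin{equation}\label{eq:cap}
\TT\cap\Omega\lb s^{1/q}\rb=\Omega\nl s^{1/q}\nr,\qquad
\TT\cap\KK\lb s,t\rb=\KK\nl s,t\nr.
\end{equation}
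For a monic $R\in\FF[y]$ with simple roots, set
\[
S(R):=\prod_{\eta\in\TT,\ R(\eta)=0}(y-\eta).
\]
The field $\TT$ is the union of the rings
$\KK\nl t^{1/q},s^{1/q}/t^N\nr[1/s,1/t]$. So it is mapped onto itself by the
substitution $s\mapsto st$, and by the Galois group of $\FF$ over
$\KK(\!(t)\!)(\!(s)\!)$, which multiplies $s^{1/q}$ and $t^{1/q}$ by roots of
unity. Consequently, $S$ commutes with these automorphisms of $\FF$. In
particular, $\deg S(P(st,t,y))=\deg S(P)$, and Theorem \ref{thm:plane} follows
from the next result.

\begin{proposition}\label{prop:roots}
If $P\in\KK\lb s,t\rb[y]$ is monic and $\Delta_P\neq0$, then $T(P)=S(P)$.
\end{proposition}

\begin{proof}
Since $\TT$ is algebraically closed, $T(P)$ divides $S(P)$. We argue by induction
on the least integer $\ell$ for which Theorem \ref{thm:classical}\,iii) holds
with $f=s\Delta_P$.

\medskip\noindent
\emph{The case $\ell=0$.} There are formal coordinates $(s,v)$ in which
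$\Delta_P$ is a monomial times a unit. By the Abhyankar--Jung Theorem, the roots
of $P$ lie in a ring
\[
\sum_{0\leq i,j<q}\KK\lb s,t\rb\,s^{i/q}v^{j/q}\subset\FF,
\]
and so do the coefficients of $S(P)$. These coefficients also lie in
$\KK(\!(t)\!)(\!(s)\!)$, by Galois invariance. Order the monomials of $\FF$ first
by the exponent of $s$, then by that of $t$. As $v(0,t)$ has order one, the
initial exponent of $s^{i/q}v^{j/q}$ is $(i/q,j/q)$. These exponents are distinct
modulo $\Z^2$, so the $s^{i/q}v^{j/q}$ are linearly independent over
$\KK(\!(t)\!)(\!(s)\!)$. Hence $S(P)\in\KK\lb s,t\rb[y]$. By \eqref{eq:cap},
$S(P)$ is a temperate factor of $P$, so it equals $T(P)$.

\medskip\noindent
\emph{The case $\ell>0$.} Consider the following pull-backs of $P$ by local
blowings-up, where $a\in\KK$:
\[
P_a=P(s,s(t+a),y),\qquad P_\infty=P(st,s,y),\qquad\widetilde P=P(st,t,y).
\]
For each of these polynomials $R$, the series $s\Delta_R$ divides the
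corresponding pull-back of $s\Delta_P$. So the induction hypothesis applies, and
$S(R)=T(R)\in\KK\nl s,t\nr[y]$.

By the Newton--Puiseux Theorem, the roots of $P_0$ lie in some
$\Bbbk\lb s^{1/q}\rb$. By Lemma \ref{lem:eis}, they have linear growth as series
in $s^{1/q}$. Proposition \ref{prop:curve} and \eqref{eq:cap} then give
\begin{equation}\label{eq:theta}
\theta S(P_0)=S(\theta P_0)\qquad
\text{for every $\KK$-automorphism $\theta$ of $\Bbbk$.}
\end{equation}
Let $\sum_kc_ks^k$, with $c_k\in\Bbbk$, be a coefficient of $S(P_0)$. Every
$\KK$-automorphism of $\KK(t)$ extends to $\Bbbk$, and we apply \eqref{eq:theta}
in three ways.
\begin{itemize}
\item If $\theta(t)=t$, then $\theta P_0=P_0$. Since this holds for all such
$\theta$, we get $c_k\in\KK(t)$.
\item If $\theta(t)=t+a$, then $\theta P_0=P_a$. Since
$S(P_a)\in\KK\lb s,t\rb[y]$, the function $c_k$ has no pole at $a$. As $a$ is
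arbitrary, $c_k\in\KK[t]$.
\item If $\theta(t)=1/t$, then the substitution $s\mapsto st$ takes $\theta P_0$
to $P_\infty$, hence $\theta S(P_0)$ to $S(P_\infty)$. So
$\deg S(P_0)=\deg S(P_\infty)$ and $\sum_kt^kc_k(1/t)s^k\in\KK\lb s,t\rb$. Thus
$\deg c_k\leq k$.
\end{itemize}
It follows that $S(P_0)=Q(s,st,y)$ for a monic $Q\in\KK\lb s,t\rb[y]$. The
polynomial $Q$ is temperate by \eqref{B}. It divides $P$, because the remainder
of $P$ modulo $Q$ vanishes after the injective substitution $t\mapsto st$.
Finally, $P_\infty$ and $\widetilde P$ differ only by the exchange of $s$ and
$t$, so they have the same temperate degree. Therefore
\[
\td(P)\geq\deg Q=\deg S(P_\infty)=\td(P_\infty)=\td(\widetilde P)
=\deg S(\widetilde P)=\deg S(P),
\]
and $T(P)=S(P)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Examples and necessity of the blowing-down axiom}

\subsection{Convergent power series}\label{ssec:conv}

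Over a complete valued field, a series $\sum f_\alpha\x^\alpha$ is convergent if
$|f_\alpha|\leq C^{|\alpha|+1}$ for some $C>0$ and all $\alpha$. Convergent
series satisfy the axioms of a Weierstrass family \cite{GR}. They satisfy
\eqref{B} because the substitution $x_n\mapsto x_1x_n$ keeps the coefficients and
at most doubles the degree of each monomial. For the field of complex numbers,
Theorem \ref{thm:main} is therefore Gabrielov's Theorem.

\begin{proof}[Proof of Corollary \ref{cor:conv}]
Let $k$ be the given field, and let $\KK$ be the completion of its algebraic
closure, which is algebraically closed. The argument of \S\S\ref{ssec:first}
applies over $k$ once we know that the polynomials $P_j$ converge. By Theorem
\ref{thm:td} over $\KK$, it suffices to show that $P_j$ stays irreducible over
$\KK\lb x_1,\ldots,x_r\rb$. Let $Q$ be a monic irreducible factor of $P_j$ over
this ring with $Q(\sigma,\phi_j)=0$. Apply a $k$-linear retraction $\KK\to k$ to
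all the coefficients of $Q$. We obtain a monic polynomial over
$k\lb x_1,\ldots,x_r\rb$, of the same degree, which still vanishes at
$(\sigma,\phi_j)$. By minimality of $P_j$, we have $Q=P_j$.
\end{proof}

\subsection{Families satisfying the rank Theorem}

\begin{proposition}\label{prop:converse}
A Weierstrass family over $\KK$ in which every morphism satisfies the implication
of Theorem \ref{thm:main} is closed under local blowings-down.
\end{proposition}

\begin{proof}
Let $f\in\KK\lb\x\rb$ be such that $g=f(\x',x_1x_n)$ is temperate. We may assume
that $f(0)=0$. Let $\phi:\KK\nl\x,y\nr\to\KK\nl\x\nr$ be the substitution of
$(\x',x_1x_n,g)$. Then $\Ker\widehat\phi=(y-f)$ and $\Gr(\phi)=\Fr(\phi)=n$. So
$\Wr(\phi)=n$, and the prime ideal $\Ker\phi$ contains an irreducible element
$F$.

In a Weierstrass family, every formal solution of a polynomial system with
temperate coefficients can be approximated to any order by temperate solutions
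\cite[Theorem 1.1]{DL}. Applied to the equation $Y_1Y_2=F$, this shows that $F$
is irreducible in $\KK\lb\x,y\rb$. Hence $F$ is a unit multiple of $y-f$. The
remainder of the division of $y$ by $F$ is $f$, which is therefore temperate.
\end{proof}

\begin{thebibliography}{BCR2}

\bibitem[BCR1]{BCR1} A. Belotto da Silva, O. Curmi and G. Rond, \emph{A proof of
A. Gabrielov's rank theorem}, J. \'Ec. polytech. Math. \textbf{8} (2021),
1329--1396.

\bibitem[BCR2]{BCR2} A. Belotto da Silva, O. Curmi and G. Rond, \emph{On rank
Theorems for morphisms of local rings}, arXiv:2205.03079.

\bibitem[Ch]{Ch} W.-L. Chow, \emph{On the theorem of Bertini for local domains},
Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 580--584.

\bibitem[CL]{CL} R. Cluckers and L. Lipshitz, \emph{Fields with analytic
structure}, J. Eur. Math. Soc. \textbf{13} (2011), 1147--1223.

\bibitem[DL]{DL} J. Denef and L. Lipshitz, \emph{Ultraproducts and approximation
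in local rings II}, Math. Ann. \textbf{253} (1980), 1--28.

\bibitem[EH]{EH} P. M. Eakin and G. A. Harris, \emph{When $\Phi(f)$ convergent
implies $f$ is convergent}, Math. Ann. \textbf{229} (1977), 201--210.

\bibitem[Ga]{Ga} A. M. Gabrielov, \emph{Formal relations among analytic
functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 1056--1090.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Analytische Stellenalgebren},
Springer, 1971.

\bibitem[Iz]{Iz} S. Izumi, \emph{Convergence of formal morphisms of completions
of complex spaces}, J. Math. Soc. Japan \textbf{51} (1999), 731--755.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities},
Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[PR]{PR} A. Parusi\'nski and G. Rond, \emph{The Abhyankar--Jung Theorem},
J. Algebra \textbf{365} (2012), 29--41.

\bibitem[Ro]{Ro} G. Rond, \emph{An algebraic proof of Gabrielov's theorem about
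analytic homomorphisms in any characteristic}, arXiv:0704.2144.

\bibitem[To1]{To1} J.-Cl. Tougeron, \emph{Id\'eaux de fonctions
diff\'erentiables}, Springer, 1972.

\bibitem[To2]{To2} J.-Cl. Tougeron, \emph{Sur les racines d'un polyn\^ome \`a
coefficients s\'eries formelles}, in: Real analytic and algebraic geometry
(Trento, 1988), Lecture Notes in Math. 1420, Springer, 1990, 325--363.

\end{thebibliography}

\end{document}
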